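\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Symplectic automorphisms and the Conway group]{Automorphisms of hyperk\"ahler manifolds and the Conway group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a simpler proof of Mongardi's theorem \cite{mon1} relating finite groups of symplectic automorphisms of hyperk\"ahler manifolds to Conway's sporadic group $Co_1$.

The model for that theorem is the result of Mukai \cite{muk} that a finite symplectic group of a $K3$ surface lies in the Mathieu group $M_{23}$. Kondo \cite{kon} reproved it by moving the co-invariant lattice into a Niemeier lattice. Mongardi extended this method to manifolds of $K3^{[n]}$-type. His proof uses Nikulin's existence theorem for lattices with a given discriminant form \cite{nik}, Niemeier's classification, and a computation with each of the $23$ holy constructions of the Leech lattice.

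The shortest earlier proof we know is due to Gaberdiel, Hohenegger and Volpato \cite{ghv}, in the form given to it by Huybrechts \cite{huy} and Mongardi \cite{mon2}. It applies Nikulin's theorem to embed the co-invariant lattice in $\mathrm{II}_{25,1}$. It then invokes Conway's description of the reflection group of $\mathrm{II}_{25,1}$, which rests on the determination of the covering radius of the Leech lattice \cite[Chapters 23 and 27]{cs}. Marquand and Muller \cite{mm} noticed that the embedding in the Leech lattice obtained in this way need not be primitive, and Zheng \cite{zhe} repaired the argument by a finer choice of chamber.

\subsection*{Overview of the results}

\begin{defn}
A hyperk\"ahler manifold $X$ is of \emph{$K3^{[n]}$-type}, $n\geq2$, if it is a deformation of the Hilbert scheme of $n$ points on a $K3$ surface. We write $Aut_s(X)$ for the group of automorphisms fixing the symplectic form. A subgroup of $Aut_s(X)$ is \emph{discriminant preserving} if it acts trivially on $H^2(X,\Z)^\vee/H^2(X,\Z)\cong\Z/(2n-2)$. For $n=2$ this is no restriction.
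\end{defn}

We prove in Theorem \ref{thm:main} that every finite discriminant preserving group $G\subset Aut_s(X)$ embeds in $Co_1$. Moreover its co-invariant lattice is, up to sign, the co-invariant lattice of an action of $G$ on the Leech lattice. This contains Theorems 7.2.4 and 7.3.4 of \cite{mon1}.

The proof rests on one observation: rescaling the quadratic form along vectors fixed by $G$ does not affect the co-invariant lattice. We do this in two ways, each given by a formula.
\begin{itemize}
\item Rescaling a fixed sublattice of rank $4$ and determinant $d$ by $1-4d$ turns the Mukai lattice into a definite lattice.
\item Rescaling the line of a fixed Weyl vector by $(2h+1)^{-2}$, where $24h$ is the number of roots, lowers the number of roots.
\end{itemize}
In both cases a change of finite index restores unimodularity. Repeating the second step leads to the Leech lattice, and primitivity is automatic.

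We use neither Nikulin's theorem, nor Niemeier's list, nor the lattice $\mathrm{II}_{25,1}$, nor the covering radius. The geometric input is the same as in the earlier proofs. Besides the characterization of the Leech lattice, which serves as its definition here and in \cite{mon1}, the lattice theory needs two textbook facts. These are the classification of unimodular $\Z_p$-lattices for odd $p$, and the vanishing of theta series of weight $14$ with harmonic coefficients.

Several ingredients are borrowed. A descent on the number of roots is how Borcherds \cite{bor} proved the existence of the Leech lattice, working in $\mathrm{II}_{25,1}$ and without a group. The properties of Weyl vectors in Lemma \ref{lem:weyl} are known (see \cite{bor}), and we include short proofs. The formula for the second step appears in Shimada's note \cite[Corollary 1.1]{shi}. He shows, using the classification of deep holes and Conway's theorem, that it gives the Leech lattice at once; we do not use this. The idea that $G$ fixes a Weyl vector because its co-invariant lattice has no roots is taken from \cite{ghv}. What we add is the explicit first step, the equivariant use of the second, and a direct estimate which makes the descent work inside a definite lattice.

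A recent preprint of Fu, Wang and Zheng \cite{fwz} proves the assertion of \cite{mon2} that finite symplectic groups are always discriminant preserving. We keep the hypothesis, as in \cite{mon1}. The results of \cite{mon1} on fixed loci, deformations and existence of automorphisms are not treated here.

\subsection*{Structure of the paper}
Section \ref{sec:hk} recalls the geometric facts and reduces the problem to the Mukai lattice. Section \ref{sec:lattice} contains the two constructions. In Section \ref{sec:sporadic} we deduce the theorem and apply it to automorphisms of prime order.

\subsection*{Notations}
Lattices are integral and nondegenerate, and $x^2$ stands for $(x,x)$. The hyperbolic plane is $U$, the dual of $L$ is $L^\vee$, and $L(-1)$ is $L$ with the opposite form. A \emph{root} is a vector of square $2$. A \emph{Niemeier lattice} is an even unimodular \emph{positive} definite lattice of rank $24$; the sign is opposite to that of \cite{mon1}.

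\begin{defn}
The \emph{Leech lattice} $\Lambda$ is the Niemeier lattice without roots, which is unique by \cite{con}. We put $Co_0=O(\Lambda)$ and $Co_1=Co_0/\{\pm1\}$.
\end{defn}

A \emph{$G$-lattice} is a lattice $L$ on which a finite group $G$ acts by isometries. Its \emph{invariant lattice} is $T_G(L)=L^G$ and its \emph{co-invariant lattice} is $S_G(L)=T_G(L)^\perp$. For $L=H^2(X,\Z)$ we write $T_G(X)$ and $S_G(X)$. Averaging over $G$ is a self-adjoint projection onto $T_G(L)\otimes\Q$. Hence $T_G(L)\oplus S_G(L)$ has finite index in $L$, and
\begin{equation}\label{eq:coinv}\tag{$*$}
S_G(L)=\Big\{x\in L\ :\ \sum_{g\in G}gx=0\Big\}.
\end{equation}
The right hand side does not involve the form. So if we modify a $G$-lattice inside the $G$-module $L\otimes\Q$, keeping both its vectors and its form on the orthogonal complement of some invariant vectors, then the $G$-lattice $S_G(L)$ is unchanged.

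\section{Hyperk\"ahler manifolds}\label{sec:hk}

In this section $X$ is a manifold of $K3^{[n]}$-type with symplectic form $\sigma$. We need three known results.

\begin{thm}[Beauville, \cite{bea1}]\label{thm:bb}
The group $H^2(X,\Z)$ carries an $Aut(X)$-invariant form which makes it isometric to
\[
L_n=U^3\oplus E_8(-1)^2\oplus\Z\delta,\qquad \delta^2=2-2n.
\]
The space $H^{1,1}(X)$ is the orthogonal complement of $\sigma$ and $\overline\sigma$. For every K\"ahler class $\omega$, the classes $\mathrm{Re}\,\sigma$, $\mathrm{Im}\,\sigma$, $\omega$ span a positive definite $3$-space.
\end{thm}

\begin{thm}[Beauville \cite{bea2}, Hassett and Tschinkel {\cite[Theorem 2.1]{ht}}]\label{thm:faithful}
The action of $Aut(X)$ on $H^2(X,\Z)$ is faithful.
\end{thm}

\begin{thm}[Markman, {\cite[Theorem 1.11 and the remark after it]{mar}}]\label{thm:markman}
Let $c$ be an integral $(1,1)$-class with $c^2=-2$ and $(c,\omega)>0$ for some K\"ahler class $\omega$. Then $c$ or $2c$ is the class of an effective divisor.
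\end{thm}

The following reduction is standard and is shared by all proofs of the theorem.

\begin{lem}\label{lem:mukai}
Let $G\subset Aut_s(X)$ be finite and discriminant preserving. Then:
\begin{enumerate}
\item $S_G(X)$ has no vector of square $-2$.
\item There is an even unimodular $G$-lattice $L'$ of signature $(4,20)$ such that $S_G(L')=S_G(X)$ and $T_G(L')$ contains a positive definite sublattice of rank $4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $G$ fixes $\sigma$, the classes in $S_G(X)$ have type $(1,1)$. Suppose that $c\in S_G(X)$ has square $-2$. The K\"ahler cone is open in $H^{1,1}(X,\R)$, so it is not contained in $c^\perp$. By Theorem \ref{thm:markman}, one of $\pm2c$ is the class of an effective divisor $D\neq0$. By \eqref{eq:coinv} the nonzero effective divisor $\sum_g g^*D$ has class zero, which cannot happen on a compact K\"ahler manifold.

(2) Identify $H^2(X,\Z)$ with $L_n$. Let $L'=U^3\oplus E_8(-1)^2\oplus U$ be the Mukai lattice, and let $e,f$ be the standard basis of its last summand. Embed $L_n$ in $L'$ by $\delta=e-(n-1)f$. Its orthogonal complement is spanned by $v=e+(n-1)f$, and $v^2>0$. Extend the action of $G$ to $L'\otimes\Q$ by fixing $v$. We have
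\[
L'=L_n+\Z f,\qquad f=\frac{v-\delta}{2n-2},\qquad \frac{\delta}{2n-2}\in L_n^\vee .
\]
As $G$ is discriminant preserving, $gf-f\in L_n$ for all $g\in G$. Thus $G$ preserves $L'$, and $S_G(L')=S_G(X)$ because $L'\cap v^\perp=L_n$.

Finally $G$ fixes $v$, $\mathrm{Re}\,\sigma$, $\mathrm{Im}\,\sigma$ and the average of a K\"ahler class. So the form on $T_G(L')$ has four positive squares, and we get the required sublattice by diagonalizing it over $\Q$.
\end{proof}

\section{Lattice theory}\label{sec:lattice}

We now carry a co-invariant lattice first to some Niemeier lattice and then to $\Lambda$. Throughout, $G$ is an arbitrary finite group.

\subsection{Changing the signature}

\begin{prop}\label{prop:signature}
Let $M$ be an even unimodular $G$-lattice of signature $(20,4)$. Suppose that $T_G(M)$ contains a negative definite sublattice $P$ of rank $4$. Then there is a Niemeier $G$-lattice $N$ with $S_G(N)=S_G(M)$.
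\end{prop}

\begin{proof}
Put $d=\det P>0$ and $\ell=4d-1$. Let $\pi$ be the orthogonal projection of $M\otimes\Q$ onto $P\otimes\Q$, and consider the $G$-invariant form
\[
\langle x,x'\rangle=(x,x')-4d\,(\pi x,\pi x').
\]
It is obtained by keeping the old form on $P^\perp$ and multiplying it by $-\ell$ on $P\otimes\Q$. Hence it is positive definite and has determinant $\ell^4$ on $M$. It is even on $M$, because $\pi(M)\subset P^\vee$ and $dP^\vee\subset P$. It remains to enlarge $M$ by index $\ell^2$.

Let $p$ be a prime dividing $\ell$. Then $p$ is odd and $4d\equiv1 \pmod p$, so $d$ is the square of a $p$-adic unit. For odd $p$, a unimodular $\Z_p$-lattice is determined by its rank and by its determinant modulo squares of units \cite[92:1]{ome}. Therefore $P\otimes\Z_p\cong U^2\otimes\Z_p$. By the Chinese remainder theorem, $P/\ell P$ is isometric to $U^2/\ell U^2$. Taking one isotropic basis vector from each copy of $U$, we find a subgroup $I$ with
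\[
\ell P\subset I\subset P,\qquad [I:\ell P]=\ell^2,\qquad (I,I)\subset\ell\Z .
\]
Let $N=M+\frac1\ell I$, with the form $\langle\,,\rangle$. It is preserved by $G$, which fixes $I$ pointwise. For $x\in M$ and $c\in I$ we have
\[
\Big\langle x+\frac c\ell,\,x+\frac c\ell\Big\rangle=\langle x,x\rangle-2(x,c)-\frac{(c,c)}{\ell}.
\]
This is an even integer, since $(c,c)$ is even and divisible by the odd number $\ell$. So $N$ is even.

As $d$ is prime to $\ell$, any $c\in P$ with $(c,P)\subset\ell\Z$ lies in $\ell P$. We use this twice, for $c\in I$. First, $c/\ell\in M$ only if $c\in\ell P$. So $[N:M]=\ell^2$ and $N$ is unimodular. Second, if $x\in M$ and $x+c/\ell$ is orthogonal to $P$, then $c\in\ell P$. So $N\cap P^\perp=M\cap P^\perp$. The two forms agree on $P^\perp$, and \eqref{eq:coinv} gives $S_G(N)=S_G(M)$.
\end{proof}

\subsection{Niemeier lattices and Weyl vectors}

For a Niemeier lattice $N$, define the rational number $h=h(N)$ by requiring that $N$ has $24h$ roots. A vector $y\in N$ is \emph{regular} if it is orthogonal to no root. It determines a set of $12h$ \emph{positive roots} and a \emph{Weyl vector}:
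\[
R^+=\{r\in N:\ r^2=2,\ (r,y)>0\},\qquad \rho=\frac12\sum_{r\in R^+}r .
\]

\begin{lem}[Venkov, {\cite[Chapter 18]{cs}}]
For all $x\in N\otimes\R$,
\begin{equation}\label{eq:venkov}
\sum_{r\in R^+}(r,x)^2=h\,x^2 .
\end{equation}
\end{lem}

\begin{proof}
The quadratic polynomial $F(u)=(u,x)^2-u^2x^2/24$ is harmonic. By Hecke's theorem \cite[Chapter 3]{ebe}, the series $\sum_{u\in N}F(u)q^{u^2/2}$ is a cusp form of weight $12+2$ for $SL_2(\Z)$. The only such form is $0$. The vanishing of the coefficient of $q$ is \eqref{eq:venkov}.
\end{proof}

\begin{lem}\label{lem:weyl}
Suppose that $h>0$. Let $y\in N$ be regular, with Weyl vector $\rho$. Then:
\begin{enumerate}
\item $h$ is an integer, $(\rho,r)\geq1$ for all $r\in R^+$, and $\rho^2=2h(h+1)$.
\item $\rho\in N$, and $2|(\rho,x)|\leq h\,x^2$ for all $x\in N$.
\item If $|(y,r)|\geq2$ for all roots $r$, then $y^2\geq 8h(h+1)$.
\end{enumerate}
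\end{lem}

\begin{proof}
(1) Two roots which are neither proportional nor orthogonal have product $\pm1$, and they generate a lattice $A_2$. Call the six roots of such a lattice a \emph{hexagon}. Any two nonproportional roots of a hexagon generate the same $A_2$, so they lie in no other hexagon. The positive roots of a hexagon have the form $a,b,a+b$ with $(a,b)=-1$. Call $a+b$ its \emph{top}.

If $r\in R^+$ lies in $t$ hexagons, then \eqref{eq:venkov} for $x=r$ reads $4+2t=2h$. So $h=t+2$ is an integer, and the total number of hexagons is $12h(h-2)/3=4h(h-2)$.

Now compute $2(\rho,r)=\sum_{s\in R^+}(s,r)$. The term $s=r$ contributes $2$. The other two positive roots of a hexagon through $r$ contribute $1+1$ if $r$ is its top, and $1-1$ otherwise. Hence
\begin{equation}\label{eq:height}
(\rho,r)=1+\#\{\text{hexagons with top }r\}.
\end{equation}
Summing over $R^+$ gives $2\rho^2=12h+4h(h-2)=4h(h+1)$.

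(2) We have $2(\rho,x)=\sum_{r\in R^+}(r,x)$. Every integer $j$ satisfies $|j|\leq j^2$ and $j\equiv j^2\pmod 2$. So \eqref{eq:venkov} gives the inequality, and also $2(\rho,x)\equiv hx^2\equiv0\pmod2$. Thus $\rho\in N^\vee=N$.

(3) We claim that $(y,r)\geq2(\rho,r)$ for all $r\in R^+$, and argue by induction on $(y,r)$. If $r$ is not a top, then $(\rho,r)=1$ by \eqref{eq:height}, and the claim is the hypothesis. Otherwise $r=a+b$ with $a,b\in R^+$, and we add the inequalities for $a$ and $b$. Both sides of the claim are positive, so we may square it and sum over $R^+$. By \eqref{eq:venkov} this gives $y^2\geq4\rho^2=8h(h+1)$.
\end{proof}

\subsection{Descent to the Leech lattice}

\begin{prop}\label{prop:descent}
Let $N$ be a Niemeier $G$-lattice such that $S_G(N)$ has no roots. Then $G$ acts on $\Lambda$ in such a way that $S_G(\Lambda)\cong S_G(N)$ as $G$-lattices.
\end{prop}

\begin{proof}
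We use induction on the number of roots. If $h=h(N)=0$, then $N\cong\Lambda$. Suppose that $h>0$. It is enough to find a Niemeier $G$-lattice $N'$ with $S_G(N')=S_G(N)$ and $h(N')<h$.

None of the finitely many roots is orthogonal to all of $T_G(N)$, so $T_G(N)$ contains a regular vector. The group $G$ permutes the corresponding positive roots and therefore fixes their Weyl vector $\rho$. Put $k=2h+1$. By Lemma \ref{lem:weyl},
\begin{equation}\label{eq:k}
\rho\in N,\qquad 2\rho^2=k^2-1 .
\end{equation}
Write $m(x)=(x,\rho)/k$ and define
\[
N'=\{x\in N:\ m(x)\in\Z\},\qquad \langle x,x'\rangle=(x,x')-2\,m(x)\,m(x').
\]
Both $N'$ and the new form are $G$-invariant, and the form is even on $N'$. It agrees with the old form on $\rho^\perp$, while \eqref{eq:k} gives
\begin{equation}\label{eq:rho}
\langle\rho,x\rangle=(\rho,x)/k^2\qquad\text{for all }x\in N\otimes\Q.
\end{equation}
So we have only rescaled the form on the line $\Q\rho$ by $k^{-2}$. The new form is thus positive definite and has determinant $k^{-2}$ on $N$. By \eqref{eq:k} the integer $\rho^2$ is prime to $k$, so $[N:N']=k$. Hence $N'$, with the form $\langle\,,\rangle$, is a Niemeier $G$-lattice. Since $N'\cap\rho^\perp=N\cap\rho^\perp$, we have $S_G(N')=S_G(N)$ by \eqref{eq:coinv}.

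Let $x$ be a root of $N'$, so that $(x,x)=2+2m(x)^2$.
\begin{itemize}
\item If $m(x)=0$, then $x$ is a root of $N$ orthogonal to $\rho$. This contradicts Lemma \ref{lem:weyl}(1).
\item If $m(x)=\pm1$, then $(x,x)=4$ and $2|(\rho,x)|=4h+2>h\,(x,x)$. This contradicts Lemma \ref{lem:weyl}(2).
\end{itemize}
Therefore $|m(x)|\geq2$. By \eqref{eq:rho}, the vector $y=k\rho\in N'$ satisfies
\[
\langle y,x\rangle=m(x),\qquad \langle y,y\rangle=(\rho,\rho)=2h(h+1).
\]
If $h'=h(N')$ is not zero, Lemma \ref{lem:weyl}(3) applies to $N'$ and $y$, and yields $8h'(h'+1)\leq2h(h+1)$. In either case $h'<h$.
\end{proof}

\begin{ex}
Let $N$ be any Niemeier lattice with roots, and let $G\subset O(N)$ be the stabilizer of a set of positive roots. Then $G$ fixes the regular vector $\rho\neq0$, so $S_G(N)$ has no roots and has rank less than $24$. Proposition \ref{prop:descent} gives a faithful action of $G$ on $\Lambda$ with a nonzero fixed vector, hence an embedding $G\subset Co_1$. This is the fact which is checked in \cite{mon1} through the $23$ holy constructions.
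\end{ex}

\section{Sporadic groups and symplectic automorphisms}\label{sec:sporadic}

We can now assemble the proof.

\begin{thm}\label{thm:main}
Let $X$ be a manifold of $K3^{[n]}$-type and let $G\subset Aut_s(X)$ be a finite group. If $n>2$, suppose that $G$ is discriminant preserving. Then $G$ acts faithfully on the Leech lattice, and the following hold:
\begin{enumerate}
\item $S_G(X)(-1)\cong S_G(\Lambda)$ as $G$-lattices. In particular $S_G(X)(-1)$ embeds primitively in $\Lambda$, and $G$ acts trivially on its orthogonal complement.
\item $T_G(\Lambda)$ has rank at least $4$.
\item The induced homomorphism $G\to Co_1$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L'$ be the lattice of Lemma \ref{lem:mukai}(2). Proposition \ref{prop:signature}, applied to $M=L'(-1)$, gives a Niemeier $G$-lattice $N$ with $S_G(N)=S_G(X)(-1)$. This co-invariant lattice has no roots by Lemma \ref{lem:mukai}(1). Proposition \ref{prop:descent} then gives an action of $G$ on $\Lambda$ satisfying (1). The lattices $T_G(\Lambda)$ and $T_G(L')$ have the same rank, whence (2).

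An element of $G$ acting trivially on $\Lambda$ acts trivially on $S_G(X)\oplus T_G(X)$, hence on $H^2(X,\Z)$. It is the identity by Theorem \ref{thm:faithful}, so the action is faithful. By (2) no element acts as $-1$, which proves (3).
\end{proof}

\subsection{Prime order symplectic automorphisms}
Since only the Leech lattice occurs in Theorem \ref{thm:main}, the seven candidate co-invariant lattices of \cite[Corollary 7.3.5]{mon1} can be read off from the conjugacy classes of $Co_0$.

\begin{cor}
Let $X$ be a manifold of $K3^{[n]}$-type and let $\varphi\in Aut_s(X)$ have odd prime order $p$. Then $p\leq11$, and $S_\varphi(X)(-1)\cong S_g(\Lambda)$ for an element $g\in Co_0$ of order $p$ in one of the classes $3B$, $3C$, $3D$, $5B$, $5C$, $7B$, $11A$.
\end{cor}

\begin{proof}
On $L_n^\vee/L_n\cong\Z/(2n-2)$ the automorphism $\varphi$ is multiplication by some $u$. It preserves the pairing with values in $\Q/\Z$, so $u^2=1$. As $p$ is odd we get $u=1$, and Theorem \ref{thm:main} applies to $\langle\varphi\rangle$. The classes of odd prime order in $Co_0$ and the ranks of their invariant lattices are as follows \cite{atlas}:
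\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
3A&3B&3C&3D&5A&5B&5C&7A&7B&11A&13A&23A,B\\
\hline
0&12&6&8&0&8&4&0&6&4&0&2\\
\hline
\end{array}
\]
The classes in the statement are those with rank at least $4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bea1} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem{bea2} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Progr. Math. 39 (1983), 1--26.

\bibitem{bor} R. E. Borcherds, \emph{The Leech lattice}, Proc. Roy. Soc. London Ser. A 398 (1985), 365--376.

\bibitem{con} J. H. Conway, \emph{A characterisation of Leech's lattice}, Invent. Math. 7 (1969), 137--142.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{cs} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

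\bibitem{ebe} W. Ebeling, \emph{Lattices and codes}, 3rd ed., Springer Spektrum, 2013.

\bibitem{fwz} J. Fu, S. Wang and Z. Zheng, \emph{Finite symplectic automorphisms of hyperk\"ahler manifolds of $K3^{[n]}$-type act trivially on discriminant groups}, arXiv:2610.35916.

\bibitem{ghv} M. R. Gaberdiel, S. Hohenegger and R. Volpato, \emph{Symmetries of K3 sigma models}, Commun. Number Theory Phys. 6 (2012), 1--50.

\bibitem{ht} B. Hassett and Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013), 33--56.

\bibitem{huy} D. Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, Adv. Stud. Pure Math. 69 (2016); arXiv:1309.6528.

\bibitem{kon} S. Kondo, \emph{Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of K3 surfaces}, Duke Math. J. 92 (1998), 593--603.

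\bibitem{mar} E. Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013), 345--403; arXiv:0912.4981.

\bibitem{mm} L. Marquand and S. Muller, \emph{Finite groups of symplectic birational transformations of IHS manifolds of OG10 type}, Forum Math. Sigma 13 (2025).

\bibitem{mon1} G. Mongardi, \emph{Automorphisms of hyperk\"ahler manifolds}, Ph.D. thesis, 2013; arXiv:1303.4670.

\bibitem{mon2} G. Mongardi, \emph{Towards a classification of symplectic automorphisms on manifolds of $K3^{[n]}$ type}, Math. Z. 282 (2016), 651--662.

\bibitem{muk} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988), 183--221.

\bibitem{nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem{ome} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

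\bibitem{shi} I. Shimada, \emph{A note on construction of the Leech lattice}, arXiv:2311.18309.

\bibitem{zhe} Z. Zheng, \emph{A lemma on Leech-like lattices}, arXiv:2507.10414.

\end{thebibliography}
\end{document}
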